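\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand\Zz{\mathbb{Z}}
\newcommand\Rr{\mathbb{R}}
\newcommand\Mod{\mathrm{Mod}}
\newcommand\I{\mathcal{I}}
\newcommand\HH{\mathrm{H}}

\begin{document}

\title[Finite generation of the Torelli group]{A short proof of finite
generation for the Torelli group of surfaces with 2 boundary components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stylianakis's theorem that the Torelli group of a
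surface of genus at least 3 with 2 boundary components is finitely generated.
We write this group as the kernel of a map from a finitely generated group to
a free abelian group, and we deduce the theorem from the fact that mapping
classes with disjoint supports commute. The same argument proves finite
generation for any number of boundary components.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact oriented surface with at most one boundary
component. Its \emph{Torelli group} $\I(\Sigma)$ consists of the elements of
the mapping class group $\Mod(\Sigma)$ that act trivially on
$\HH_1(\Sigma;\Zz)$. If $S\subset\Sigma$ is a subsurface, extension by the
identity gives a homomorphism $\Mod(S)\to\Mod(\Sigma)$. Following Putman
\cite{P1}, the Torelli group $\I(\Sigma,S)$ of the subsurface is the preimage
of $\I(\Sigma)$. The basic finiteness result is the following
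\cite[Main Theorem]{J}.

\begin{theorem}[Johnson]\label{johnson}
The Torelli group of a surface of genus at least 3 with at most one boundary
component is finitely generated.
\end{theorem}

Putman's version of the Birman exact sequence \cite[Theorem 1.2]{P1} extends
this to subsurfaces whose boundary components all separate $\Sigma$. The first
remaining case was settled by Stylianakis \cite[Theorem A]{St}, and our
purpose is to give a simpler proof of it.

\begin{maintheorem}[Stylianakis]\label{thmA}
Suppose that $S\subset\Sigma$ has genus at least 3 and 2 boundary components,
and that $\Sigma\setminus S$ is connected. Then $\I(\Sigma,S)$ is finitely
generated.
\end{maintheorem}

The proof in \cite{St} starts from Putman's infinite generating set and a
finite list of chain maps. It then checks case by case, using Johnson's
relations, that each generator of $\Mod(S)$ normalizes the group generated by
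the list. The proof below needs no generators for any Torelli group and no
chain relations. Apart from textbook facts, it uses only the statement of
Theorem \ref{johnson}. It does not produce explicit generators, so it does not
recover the numerical bound of \cite[Theorem B]{St}.

The idea is to pass to a larger group. Cap one boundary component of $S$ with
a disc centered at a point $p$. Then $\I(\Sigma,S)$ becomes the kernel of a
homomorphism $\phi\colon G\to\Zz^{2g}$, where $g$ is the genus of $S$, and $G$
is finitely generated by Johnson's theorem. In $G$, pushing $p$ inside a handle
commutes with dragging the whole handle around the surface. These commuting
pairs force $\ker\phi$ to be finitely generated.

\subsection*{Stabilizers of curves}
Let $c$ be a nonseparating simple closed curve in $\Sigma$, and let $S$ be the
complement of an open annulus around $c$. If $\Sigma$ is closed, the stabilizer
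of $c$ in $\I(\Sigma)$ is the image of $\I(\Sigma,S)$ \cite[Section 2.2]{P2}.
As observed in \cite{St}, Theorem \ref{thmA} therefore answers
\cite[Question 1.1]{P2}.

\begin{corollary}
If $\Sigma$ is closed of genus at least 4, then the stabilizer in $\I(\Sigma)$
of a nonseparating simple closed curve is finitely generated.
\end{corollary}

\subsection*{More boundary components}
It is suggested in \cite{St} that the number of boundary components should not
matter. Our argument confirms this with only a few more lines.

\begin{maintheorem}\label{thmB}
The group $\I(\Sigma,S)$ is finitely generated for every subsurface
$S\subset\Sigma$ of genus at least 3.
\end{maintheorem}

\subsection*{The BNS invariant}
The group theory that we use is not new. Proposition \ref{criterion} is a form
of the Bieri--Neumann--Strebel criterion \cite[Theorem B1]{BNS}, combined with
the commuting graph test of Meier--VanWyk \cite{MV} and Koban--McCammond--Meier
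\cite[Lemma 1.9]{KMM}. We prove it in full, by the method of pushing paths
into a ball that goes back to Bieri--Strebel \cite{BS}; see also \cite{Str}.
The trick of moving a set of commuting elements until a given character is
nonzero on them comes from Ershov--He \cite{EH} and Church--Ershov--Putman
\cite{CEP}. Those papers, like \cite[Theorem C]{St}, start from a Torelli group
already known to be finitely generated and study its subgroups. Here the method
is applied one level up, to $G$, and the new ingredient is the set constructed
in Lemma \ref{commuting}. Torelli elements that move a handle relative to the
basepoint were used for a related purpose in \cite[Section 4]{P2}.

\subsection*{Notation}
Surfaces are compact, connected and oriented, and proper subsurfaces lie in the
interior. Curves are simple and closed. Homology has coefficients in $\Zz$, and
$u\cdot v$ is the algebraic intersection number. The \emph{commuting graph} of
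a subset $A$ of a group has vertex set $A$, with an edge between any two
elements that commute.

\subsection*{Outline of the paper}
Section 2 describes $\I(\Sigma,S)$ as a kernel. Section 3 constructs the
commuting elements and proves Theorem \ref{thmA}. Section 4 deduces Theorem
\ref{thmB}.

\section{The Birman exact sequence and the Torelli group}

In this section we recall the standard facts that we need, and then define the
group $G$ and the homomorphism $\phi$.

\subsection{Capping a boundary component}
Gluing a disc to the boundary of $\Sigma$ changes neither $\HH_1(\Sigma)$ nor
$\I(\Sigma,S)$, so from now on $\Sigma$ is closed. Let $S\subset\Sigma$ have
genus $g\geq2$, and let $\partial$ be one of its boundary components. Cut
$\Sigma$ along $\partial$ and glue in two discs. Let $p$ be the center of the
disc adjacent to $S$, and let $q$ be the center of the other. Denote by $S'$
the union of $S$ and the first disc, and by $\Sigma'$ the resulting closed
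surface that contains $S'$. Put $\pi=\pi_1(S',p)$. There are exact sequences
\cite[Proposition 3.19 and Theorem 4.6]{FM}
\begin{gather}
1\to\langle T_\partial\rangle\to\Mod(S)\xrightarrow{\ \rho\ }\Mod(S',p)\to1,
\label{cap}\\
1\to\pi\to\Mod(S',p)\to\Mod(S')\to1. \label{birman}
\end{gather}
In \eqref{birman}, a simple loop $\alpha$ corresponds to the \emph{push map}
$T_aT_{a'}^{-1}$, where $a$ and $a'$ bound an annular neighborhood of $\alpha$
\cite[Fact 4.7]{FM}. We also use the formula for the action of a Dehn twist on
the homology class $v$ of a curve or an arc \cite[Proposition 6.3]{FM}:
\begin{equation}\label{twist}
T_c^k(v)=v+k\,(c\cdot v)\,[c].
\end{equation}

Define $G<\Mod(S',p)$ to be the preimage of $\I(\Sigma',S')$. The group $\pi$
is finitely generated and normal in $G$, with quotient $\I(\Sigma',S')$. Hence
\begin{equation}\label{Gfg}
\text{if $\I(\Sigma',S')$ is finitely generated, then so is $G$.}
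\end{equation}

\subsection{The Torelli group as a kernel}\label{kernel_section}
From here to the end of Section 3, we assume that $\partial$ does not separate
$\Sigma$. Then $q\in\Sigma'\setminus S'$. Choose an arc $\epsilon$ in $\Sigma'$
from $q$ to $p$, so that
\[ \HH_1(\Sigma',\{p,q\})=\HH_1(\Sigma')\oplus\Zz[\epsilon]. \]
Let $V$ be the image of $\HH_1(S')$ in $\HH_1(\Sigma')$. It is a free abelian
group of finite rank. Extend elements of $G$ by the identity to $\Sigma'$, and
define
\[ \phi\colon G\to V,\qquad \phi(f)=[f(\epsilon)-\epsilon]. \]
This class lies in $V$ because $f$ is the identity outside $S'$. The map $\phi$
is a homomorphism because $G$ acts trivially on $\HH_1(\Sigma')$. The following
lemma is a reformulation of part of \cite[Theorem 1.2]{P1}.

\begin{lemma}\label{kernel}
The map $\rho$ restricts to an isomorphism $\I(\Sigma,S)\to\ker\phi$.
\end{lemma}

\begin{proof}
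Put $d=[\partial]\in\HH_1(\Sigma)$. The exact sequence of a pair and excision
give $\Mod(S)$-equivariant isomorphisms
\[ \HH_1(\Sigma)/\Zz d\cong\HH_1(\Sigma,\partial)\cong\HH_1(\Sigma',\{p,q\}). \]
So $\rho(f)\in\ker\phi$ if and only if $f$ acts trivially on
$\HH_1(\Sigma)/\Zz d$. In particular $\rho$ maps $\I(\Sigma,S)$ into
$\ker\phi$.

Choose $e\in\HH_1(\Sigma)$ with $d\cdot e=1$. By \eqref{cap} and \eqref{twist},
each element of $\ker\phi$ has exactly one preimage $f\in\Mod(S)$ with
$f(e)=e$. For $v\in\HH_1(\Sigma)$, write $f(v)=v+\lambda d$ with
$\lambda\in\Zz$. Then $v\cdot e=f(v)\cdot f(e)=v\cdot e+\lambda$, so
$\lambda=0$. Thus $f\in\I(\Sigma,S)$.
\end{proof}

\begin{lemma}\label{value}
Suppose that two disjoint curves $b,b'$ form the boundary of a subsurface
$W\subset S'$ that contains $p$ in its interior. Then $T_bT_{b'}^{-1}\in G$ and
$\phi(T_bT_{b'}^{-1})=\pm[b]$.
\end{lemma}

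\begin{proof}
Orient the curves so that $\partial W=b-b'$. Then $[b]=[b']$, so by
\eqref{twist} the map $T_bT_{b'}^{-1}$ sends $v$ to
$v+(\partial W\cdot v)[b]$. The number $\partial W\cdot v$ is $0$ for
$v\in\HH_1(\Sigma')$. It is $\pm1$ for $v=[\epsilon]$, since $p\in W$ and
$q\notin W$.
\end{proof}

In particular, $\phi$ sends the push map along a simple loop $\alpha$ to
$\pm[\alpha]$. Therefore $\phi(\pi)=V$.

\section{Commuting elements and finite generation}

We first show that $G$ has many commuting elements. We then show that this
makes $\ker\phi$ finitely generated.

\subsection{Commuting elements}

\begin{lemma}\label{commuting}
For every nonzero homomorphism $\chi\colon V\to\Rr$ there is a finite set
$A\subset G$ such that
\begin{itemize}
\item[1.] the group generated by $A$ contains $\pi$,
\item[2.] the commuting graph of $A$ is connected,
\item[3.] $\chi(\phi(a))\neq0$ for all $a\in A$.
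\end{itemize}
\end{lemma}

\begin{proof}
A surface of genus $g$ with one boundary component is a disc with $2g$ bands,
each joining a pair of antipodal arcs of the boundary circle. If $S'$ has more
boundary components, we obtain it by slitting the last band lengthwise into
parallel bands. Place $p$ at the center of the disc, and let
$\alpha_0,\dots,\alpha_m$ be the simple loops at $p$ that run once over the
bands, with $\alpha_0$ in the first band. These loops generate $\pi$. For
$i\geq1$, the loop $\alpha_i$ meets $\alpha_0$ only at $p$, where they cross.

So for $i\geq1$, a regular neighborhood $R_i$ of $\alpha_0\cup\alpha_i$ is a
torus with one boundary component. Its complement in $S'$ has genus
$g-1\geq1$, and hence contains a pair of pants bounded by $\partial R_i$ and
two nonseparating curves $\beta_i,\beta_i'$. Let $x_i$ be the push map along
$\alpha_i$, and put
\[ y_i=T_{\beta_i}T_{\beta_i'}^{-1},\qquad
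   A=\{x_0,\dots,x_m,\,y_1,\dots,y_m\}. \]
By Lemma \ref{value} we have $A\subset G$, with $\phi(x_i)=\pm[\alpha_i]$ and
$\phi(y_i)=\pm[\beta_i]$. The $x_i$ generate $\pi$, which gives condition 1.
The maps $x_0$ and $x_i$ are supported in $R_i$, and $y_i$ is supported outside
$R_i$. So $y_i$ commutes with both of them, which gives condition 2.

All of this remains true if we move the curves by a homeomorphism of $S'$ that
fixes $p$. We use this freedom to arrange condition 3. Let $C$ be the list of
the curves $\alpha_i$ and $\beta_i$, and suppose that $\chi(\delta)=0$ for some
$\delta\in C$. Since $\delta$ is nonseparating, it is the image of $\alpha_0$
under a homeomorphism of $S'$ \cite[Section 1.3]{FM}. Hence $\HH_1(S')$ is
spanned by $\delta$ and curves that cross $\delta$ once. One of these curves,
say $c$, has $\chi(c)\neq0$, and we may isotope it off $p$. By \eqref{twist},
\[ \chi(T_c^k(\gamma))=\chi(\gamma)+k\,(c\cdot\gamma)\,\chi(c)
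   \qquad(\gamma\in C). \]
For large $k$, this is nonzero for $\gamma=\delta$ and for every $\gamma\in C$
with $\chi(\gamma)\neq0$. So applying $T_c^k$ to all the curves reduces the
number of members of $C$ on which $\chi$ vanishes. After finitely many such
moves, condition 3 holds.
\end{proof}

\subsection{A criterion for finite generation}
The next statement is pure group theory.

\begin{proposition}\label{criterion}
Let $G$ be a finitely generated group, let $\pi$ be a normal subgroup, and let
$\phi\colon G\to V=\Zz^r$ be a homomorphism with $\phi(\pi)=V$. Suppose that
for every nonzero homomorphism $\chi\colon V\to\Rr$, some finite set
$A\subset G$ satisfies conditions 1--3 of Lemma \ref{commuting}. Then
$\ker\phi$ is finitely generated.
\end{proposition}

\begin{proof}
Regard $\chi$ as a linear form on $\Rr^r$. Condition 3 is open in $\chi$ and
invariant under scaling. Since the unit sphere is compact, finitely many sets
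$A$ suffice for all $\chi$. Let $X=X^{-1}$ be a finite generating set of $G$
that contains these sets. We consider paths in the Cayley graph, whose edges
join $z$ to $zs$ for $s\in X$.

\medskip\noindent\textbf{Step 1.}
\emph{Let $\chi\neq0$ and put $h=\chi\circ\phi$. Any $z,z'\in G$ are joined by
a path whose interior vertices $w$ satisfy $h(w)>\min(h(z),h(z'))$.}

Take a set $A\subset X$ for $\chi$. Inverting some of its elements, we may
assume that $h>0$ on $A$. Suppose first that $z^{-1}z'\in\pi$. By condition 1
we can write $z^{-1}z'=a_1^{e_1}\cdots a_l^{e_l}$ with $l\geq 1$, $a_i\in A$
and $e_i\in\Zz$. By condition 2 we can insert factors with exponent $0$ so that
each $a_i$ commutes with $a_{i+1}$. Put $z_i=za_1^{e_1}\cdots a_i^{e_i}$, and
consider the sequence
\[ z=z_0,\quad z_0a_1^N,\quad z_0a_1^Na_2^N,\quad z_1a_2^N,\quad
   z_1a_2^Na_3^N,\quad\dots,\quad z_{l-1}a_l^N,\quad z_l=z'. \]
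Since $(z_{i-1}a_i^Na_{i+1}^N)\,a_i^{e_i-N}=z_ia_{i+1}^N$, each term is the
previous one times a power of a single element of $A$. So consecutive terms are
joined by segments along which $h$ is strictly monotone. For large $N$, the
value of $h$ at every term except the first and the last exceeds both $h(z)$
and $h(z')$. These segments form the required path.

In general, take any path from $z$ to $z'$. Translate it on the left by an
element $t\in\pi$, with $h(t)$ so large that $h$ exceeds both $h(z)$ and
$h(z')$ along the translate. Since $\pi$ is normal, the first case joins $z$ to
$tz$ and $tz'$ to $z'$. Now concatenate the three paths.

\medskip\noindent\textbf{Step 2.}
\emph{Write $|z|$ for the Euclidean norm of $\phi(z)$. There is $L\geq0$ with
the following property. If $|z|>L$, and $s,s'\in X$ satisfy $|zs|\leq|z|$ and
$|zs'|\leq|z|$, then $zs$ and $zs'$ are joined by a path whose interior
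vertices $w$ satisfy $|w|<|z|$.}

Otherwise there are counterexamples $z_k$ with $|z_k|\to\infty$. After passing
to a subsequence, $s$ and $s'$ do not depend on $k$, and $\phi(z_k)/|z_k|$
converges to a unit vector $u$. Put $h(w)=-\langle u,\phi(w)\rangle$. For each
fixed $w\in G$,
\[ |z_k|-|z_kw|
   =\frac{-2\langle\phi(z_k),\phi(w)\rangle-|w|^2}{|z_k|+|z_kw|}
   \longrightarrow h(w). \]
Hence $h(s)\geq0$ and $h(s')\geq0$. Step 1 gives a path from $s$ to $s'$ with
$h>0$ at its interior vertices. For large $k$, the left translate of this path
by $z_k$ shows that $z_k$ is not a counterexample.

\medskip\noindent\textbf{Step 3.}
\emph{The group $\ker\phi$ is finitely generated.}

Let $f\in\ker\phi$. Choose a path $1=w_0,w_1,\dots,w_n=f$ that minimizes
$M=\max_j|w_j|$ and, subject to this, the number of $j$ with $|w_j|=M$. Such a
path exists because the numbers $|w_j|^2$ are integers. If $M>L$, then a vertex
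with $|w_j|=M$ is interior, and Step 2 lets us bypass it, contrary to our
choice. So $M\leq L$.

For each of the finitely many $v\in V$ of norm at most $L$, fix
$t_v\in\phi^{-1}(v)$, with $t_0=1$. Then
\[ f=\prod_{j=1}^n t_{\phi(w_{j-1})}\,(w_{j-1}^{-1}w_j)\,t_{\phi(w_j)}^{-1}. \]
Every factor lies in $\ker\phi$ and has the form $t_v\,s\,t_{v'}^{-1}$ with
$s\in X$. There are only finitely many such elements, and they generate
$\ker\phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
By Lemma \ref{commuting}, Proposition \ref{criterion} applies to the
homomorphism $\phi$ of Section \ref{kernel_section} whenever $G$ is finitely
generated. Together with \eqref{Gfg} and Lemma \ref{kernel}, this gives the
following.

\begin{corollary}\label{step}
Suppose that $S$ has genus at least 2 and that $\partial$ does not separate
$\Sigma$. If $\I(\Sigma',S')$ is finitely generated, then so is
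$\I(\Sigma,S)$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\partial$ be either boundary component of $S$. It does not separate
$\Sigma$, because $\Sigma\setminus S$ is connected. The surface $S'$ has one
boundary component, so
$\HH_1(\Sigma')=\HH_1(S')\oplus\HH_1(\Sigma'\setminus S')$ and hence
$\I(\Sigma',S')=\I(S')$. This group is finitely generated by Theorem
\ref{johnson}, and Corollary \ref{step} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

Recall that we may take $\Sigma$ to be closed. We use induction on the number
of boundary components of $S$. If there are none, then $S=\Sigma$ and Theorem
\ref{johnson} applies. Otherwise, choose a boundary component $\partial$. The
group $\I(\Sigma',S')$ is finitely generated by induction. If $\partial$ does
not separate $\Sigma$, we are done by Corollary \ref{step}.

If $\partial$ separates $\Sigma$, then $\HH_1(\Sigma)$ is the direct sum of
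$\HH_1(\Sigma')$ and the first homology of the other side of $\partial$. The
group $\Mod(S)$ acts trivially on the second summand, so
$\I(\Sigma,S)=\rho^{-1}(G)$. This group is finitely generated by \eqref{cap}
and \eqref{Gfg}. \qed

\begin{thebibliography}{99}

\bibitem{BNS} R.~Bieri, W.~D.~Neumann and R.~Strebel, \emph{A geometric
invariant of discrete groups}, Invent. Math. \textbf{90} (1987), 451--477.

\bibitem{BS} R.~Bieri and R.~Strebel, \emph{Valuations and finitely presented
metabelian groups}, Proc. London Math. Soc. (3) \textbf{41} (1980), 439--464.

\bibitem{CEP} T.~Church, M.~Ershov and A.~Putman, \emph{On finite generation of
the Johnson filtrations}, J. Eur. Math. Soc. \textbf{24} (2022), 2875--2914.

\bibitem{EH} M.~Ershov and S.~He, \emph{On finiteness properties of the Johnson
filtrations}, Duke Math. J. \textbf{167} (2018), 1713--1759.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups},
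Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem{J} D.~Johnson, \emph{The structure of the Torelli group I: A finite
set of generators for $\I$}, Ann. of Math. (2) \textbf{118} (1983), 423--442.

\bibitem{KMM} N.~Koban, J.~McCammond and J.~Meier, \emph{The BNS-invariant for
the pure braid groups}, Groups Geom. Dyn. \textbf{9} (2015), 665--682.

\bibitem{MV} J.~Meier and L.~VanWyk, \emph{The Bieri--Neumann--Strebel
invariants for graph groups}, Proc. London Math. Soc. (3) \textbf{71} (1995),
263--280.

\bibitem{P1} A.~Putman, \emph{Cutting and pasting in the Torelli group}, Geom.
Topol. \textbf{11} (2007), 829--865.

\bibitem{P2} A.~Putman, \emph{Small generating sets for the Torelli group},
Geom. Topol. \textbf{16} (2012), 111--125.

\bibitem{Str} R.~Strebel, \emph{Notes on the Sigma invariants},
arXiv:1204.0214.

\bibitem{St} C.~Stylianakis, \emph{Finiteness properties of the Torelli group
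of surfaces with 2 boundary components}, arXiv:2601.05834.

\end{thebibliography}

\end{document}
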